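\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{caveat}[theorem]{Caveat}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\IHOL}{\mathrm{IHOL}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\val}{\operatorname{val}}
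\newcommand{\eps}{\varepsilon}
\newcommand{\Imp}{\Rightarrow}
\newcommand{\coverto}{\twoheadrightarrow}

\title{Projectivity of all types in the free topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every type of intuitionistic higher-order logic, function types included, is projective in the free topos. In proof-theoretic terms, the rule of choice is admissible with no restriction on the type of its domain or codomain. More generally, every object built from $0$, $N$ and $\Omega$ by retracts, dependent sums, and dependent products and W-types of arbitrary arity is projective.

The proof rests on an exact criterion for a map in a topos to split. We also show that the free topos does not have enough projectives, that its projectives are not closed under products, and that projectivity in it is $\Pi^0_2$-complete.
\end{abstract}

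\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In 1967, Bishop wrote \cite[Ch.~1]{Bis67}:
\begin{quote}
A choice function exists in constructive mathematics, because a choice is implied by the very meaning of existence.
\end{quote}
Read as an axiom, this is not available in intuitionistic higher-order logic ($\IHOL$), where choice implies excluded middle. One may instead read it as a claim about proofs, and ask for which $A$ the \emph{rule of choice}
\[
\frac{\vdash \forall x{:}A\ \exists y{:}B\ \varphi(x,y)}
     {\vdash \exists f{:}B^A\ \forall x{:}A\ \varphi(x,f(x))}
\]
is admissible for all $B$ and $\varphi$. This is to ask which objects $A$ of the free topos $\cF$ are projective.

The cases of $1$ and of power types go back to Freyd and to Lambek and Scott. The case $A=N$ is a theorem of Makkai, recently written up by Forssell, Lumsdaine and Swan \cite{FLS26}. As they point out, it is incomparable with what realizability gives for other constructive systems \cite{FNR23}: there $A$ may be any finite type over $N$, but $B$ must be a finite type too.

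We prove that for $\IHOL$ neither restriction is needed. The rule holds for all types $A$ and $B$. It also holds when $A$ is $N^X$ for an arbitrary object $X$ of $\cF$, or any type of Martin-L\"of's theory without universes. All these belong to an inductively generated class, which we call the \emph{Harrop objects}, and our main theorem is that Harrop objects are projective.

One would then like a description of \emph{all} the projectives. We give a necessary and sufficient condition, and prove that there is no effective list of generators and closure rules for them.

\subsection*{Proof sketch}

Makkai's argument runs roughly as follows. Suppose that $\forall n\,\exists y\,\varphi(n,y)$ is provable. Given $n$, substitute its numeral, apply the existence property, and take the witness with the least proof. Then carry out this whole procedure inside $\IHOL$.

Now replace $n$ by a functional $F\colon N^N\to N$. There is no numeral for $F$, and $F$ cannot be described by listing its values. However, a proof can only apply $F$ to arguments that it can define. So add a constant for $F$ to the language, together with every true equation $t=\bar n$ in which $t$ is a closed term of type $N$ of the enlarged language. The resulting theory knows enough about $F$ for Freyd's gluing proof of the existence property to go through. Its axioms can be enumerated from the values of $F$, so there is again a least proof of an instance $\varphi(F,t)$, and this depends only on the extension of $F$.

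To do this inside $\IHOL$ we must evaluate terms, and $\IHOL$ cannot evaluate all its own terms at once. In \cite{FLS26} this difficulty is met by stratifying the theory of toposes by rank and internalising each stratum. We apply compactness at a later point, after gluing. It then tells us that finitely many definable operations suffice to produce the witness, and terms built from finitely many operations can be evaluated by ordinary recursion.

Categorically, the role of the term model is played by a finite-limit-preserving functor $\Gamma$, equipped with an evaluation map that is invertible at $N$. We call this a \emph{probe}. The argument then divides into two independent halves. First, a map in any small topos splits as soon as every probe sends it to a cover. Second, by gluing, every probe of $\cF$ preserves covers of Harrop objects.

\subsection*{Outline}

Section~\ref{sec:prelims} fixes notation and recalls Artin gluing. Section~\ref{sec:probes} introduces probes and proves the splitting criterion (Theorem~\ref{thm:splitting}). Section~\ref{sec:harrop} introduces Harrop objects and studies them in glued toposes.

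Section~\ref{sec:results} combines the two halves to give the main results (Theorem~\ref{thm:main}, Corollary~\ref{cor:rule}). It then shows that several natural strengthenings are false (Theorems~\ref{thm:enough}, \ref{thm:products}, \ref{thm:complexity}, \ref{thm:axiom}), and closes with a discussion of earlier work.

\section{Preliminaries}\label{sec:prelims}

\subsection{Toposes and their logic}

A \emph{topos} is an elementary topos with a natural numbers object $N$, and logical functors are required to preserve $N$. A functor is \emph{cartesian} if it preserves finite limits. \emph{Covers} are epimorphisms, and an object is projective just if every cover of it splits. Our metatheory is ZFC.

We use the internal language freely, viewing a map $Y\to X$ as a family $(Y_x)_{x\in X}$ and a truth value as a subset of $1$. Thus for a truth value $u$, the exponential $Y^u$ consists of the elements of $Y$ that are defined provided $u$ holds.

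We need the standard soundness and completeness theorem \cite[Part~II]{LS86}, \cite[D4]{Joh02}. Higher-order logic is sound in all toposes. Every higher-order theory, over any set of basic types and function symbols, has a \emph{generic model} in a topos, satisfying exactly the provable sentences. For pure $\IHOL$ this topos is the \emph{free topos} $\cF$. It is countable, and has a logical functor to every topos, unique up to isomorphism, which we call \emph{interpretation}.

A relation $\prec$ on an object $X$ is \emph{well-founded} if $X$ is its only \emph{inductive} subobject, where $S\subseteq X$ is inductive if $\forall x\,((\forall y\prec x.\ y\in S)\Imp x\in S)$. The least inductive subobject is definable, so logical functors preserve well-foundedness. A relation with a relation-preserving map to a well-founded one is well-founded, and functions may be defined uniquely by well-founded recursion \cite[Chs.~II, VI]{Tay99}.

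For a family $(B_a)_{a\in A}$, the \emph{W-type} $\mathsf{W}_{a\in A}B_a$ is the initial algebra of $Y\mapsto\sum_{a\in A}Y^{B_a}$; we write $\sup$ for its structure map. W-types exist in every topos \cite{MP00}. They are characterised by the conditions that $\sup$ is invertible and the immediate-subtree relation is well-founded, so logical functors preserve them.

\subsection{Gluing}

Let $\Gamma\colon\cC\to\cE$ be a cartesian functor between toposes. The comma category $\Gl(\Gamma)$ has as objects the triples $X=(X_0,X_1,\rho)$ with $X_0\in\cC$, $X_1\in\cE$ and $\rho\colon X_1\to\Gamma X_0$. We call $X_0$ the \emph{open part} and $X_1$ the \emph{closed part}. Write $\nu\colon N\to\Gamma N$ for the map defined by recursion from the images under $\Gamma$ of zero and successor.

\begin{proposition}[Artin gluing; {\cite[A2.1.12]{Joh02}, \cite[\S1.1]{FLS26}}]
The category $\Gl(\Gamma)$ is a topos, with natural numbers object $(N,N,\nu)$. Finite limits, finite colimits and images are computed componentwise, and $X\mapsto X_0$ is logical.\qed
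\end{proposition}

Let $u$ be the subterminal object of $\Gl(\Gamma)$ with $u_0=1$ and $u_1=0$. Taking open parts identifies $\Gl(\Gamma)/u$ with $\cC$.

\begin{lemma}\label{lem:unit}
For $X\in\Gl(\Gamma)$ we have $X^u\cong(X_0,\Gamma X_0,\id)$, and the canonical map $X\to X^u$ is $(\id,\rho)$.
\end{lemma}

\begin{proof}
Maps $Y\times u\to X$ and maps $Y\to(X_0,\Gamma X_0,\id)$ both correspond naturally to maps $Y_0\to X_0$.
\end{proof}

For $X\in\cF$, write $\hat X$ for its interpretation in $\Gl(\Gamma)$, with structure map $\rho_X$. By uniqueness of interpretation we may take $\hat X_0$ to be the interpretation of $X$ in $\cC$. In particular $\hat X_0=X$ when $\cC=\cF$.

The \emph{Freyd cover} of a small topos $\cC$ is the gluing of $\cC(1,-)\colon\cC\to\Set$. Global elements of an object $X$ of the Freyd cover correspond to elements of the set $X_1$, so its terminal object is projective.

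\section{Probes}\label{sec:probes}

Throughout this section $\cC$ is an arbitrary small topos.

\begin{definition}
A \emph{probe} of $\cC$ consists of a topos $\cE$, a logical functor $I\colon\cC\to\cE$, a cartesian functor $\Gamma\colon\cC\to\cE$, and a natural transformation $\eps\colon\Gamma\to I$ such that $\eps_N$ is monic.
\end{definition}

One should think of $\Gamma X$ as a set of terms of type $X$, taken up to provable equality, and of $\eps$ as evaluation.

\begin{lemma}\label{lem:numerals}
For any probe, $\nu\colon N\to\Gamma N$ is invertible.
\end{lemma}

\begin{proof}
The composite $\eps_N\nu\colon N\to IN\cong N$ commutes with zero and successor, so is the identity. Hence the monomorphism $\eps_N$ is invertible, with inverse $\nu$.
\end{proof}

\subsection{Finite fragments}

\begin{definition}
A \emph{fragment} $\mathsf S$ of $\cC$ is a finite subgraph of $\cC$ containing $1$ and $N$, together with a finite set of \emph{conditions}. Each condition is a true statement about arrows of $\mathsf S$, of one of the forms ``$f$ is an identity'', ``$h=gf$'', or ``this square is a pullback''. With each pullback condition we require the two conditions expressing its diagonal as a composite.

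Given a logical functor $I\colon\cC\to\cE$, an \emph{$\mathsf S$-probe over $I$} is a diagram $\Gamma\colon\mathsf S\to\cE$ satisfying the conditions and with $\Gamma1$ terminal, together with maps $\eps_X\colon\Gamma X\to IX$, natural in the arrows of $\mathsf S$, such that $\eps_N$ is monic.
\end{definition}

\begin{proposition}[Compactness]\label{prop:compact}
Let $e$ be a map in $\cC$ such that $\Gamma e$ is a cover for every probe. Then there is a fragment $\mathsf S$ containing $e$ such that $\Gamma e$ is a cover for every $\mathsf S$-probe, over any logical functor.
\end{proposition}

\begin{proof}
Let $\mathbb T_0$ be the higher-order theory with a basic type $IX$ for each object of $\cC$, a function symbol $If$ for each arrow, and as axioms all sentences of this language true in $\cC$. Its models are the logical functors out of $\cC$: functoriality and preservation of finite limits, power-objects and $N$ are all expressed by such sentences, and logical functors preserve truth.

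Extend $\mathbb T_0$ to a theory $\mathbb T$ by adding types $\Gamma X$, function symbols $\Gamma f$ and $\eps_X$, and the following axioms: one for each identity, composite and pullback square of $\cC$, saying that $\Gamma$ preserves it; one for each arrow, saying that $\eps$ is natural there; that $\Gamma1$ is a singleton; and that $\eps_N$ is injective.

The generic model of $\mathbb T$ is a probe, so $\mathbb T$ proves that $\Gamma e$ is surjective. A proof of this uses only finitely many of the added types, symbols and axioms. Let $\mathsf S$ be a fragment containing $e$ and all the corresponding objects, arrows and conditions. An $\mathsf S$-probe over a logical functor interprets everything used in the proof, so soundness applies.
\end{proof}

\subsection{The splitting criterion}

For a single fragment, a term model can be built internally, around any given element.

\begin{proposition}\label{prop:hull}
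Let $\mathsf S$ be a fragment containing $e\colon A\to P$, let $I\colon\cC\to\cE$ be logical, and let $p\colon1\to IP$. There is an $\mathsf S$-probe over $I$ with the following property: if $\Gamma e$ is a cover, then $p$ lifts along $Ie$ to a global element of $IA$.
\end{proposition}

\begin{proof}
We work in the internal language of $\cE$, and write $X$, $f$ for $IX$, $If$. A \emph{stage} consists of the following data.
\begin{itemize}
\item For each object $X$ of $\mathsf S$, a finite list of elements of $X$. The positions in this list are the \emph{names} of sort $X$, and the entry at position $a$ is its \emph{value} $\val(a)$.
\item A finite list of \emph{records}, coded as natural numbers. A record is a formal expression $a\approx b$, for names of the same sort, or $f\colon a\mapsto b$, for $f\colon X\to Y$ in $\mathsf S$ and names $a,b$ of sorts $X,Y$.
\end{itemize}
Every record is required to be true, meaning that $\val(a)=\val(b)$, respectively $f(\val(a))=\val(b)$. Since $\mathsf S$ is externally finite, the stages form an object of $\cE$, namely a subobject of a finite product of list objects.

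Consider the following rules for extending a stage.
\begin{enumerate}[(R1)]
\item Record $a\approx a$. From $a\approx b$, record $b\approx a$. From $a\approx b$ and $b\approx c$, record $a\approx c$.
\item From $a\approx a'$, $b\approx b'$ and $f\colon a\mapsto b$, record $f\colon a'\mapsto b'$. From $f\colon a\mapsto b$ and $f\colon a\mapsto b'$, record $b\approx b'$.
\item For $f\colon X\to Y$ and $a$ of sort $X$, create a name $b$ of sort $Y$ with value $f(\val(a))$, and record $f\colon a\mapsto b$.
\item For a condition that $f$ is an identity, record $f\colon a\mapsto a$. For a condition $h=gf$, from $f\colon a\mapsto b$ and $g\colon b\mapsto c$, record $h\colon a\mapsto c$.
\item Create a name of sort $1$. For $a,b$ of sort $1$, record $a\approx b$.
\item Suppose a condition says that $\pi\colon Z\to X$, $\pi'\colon Z\to Y$ form a pullback of $f$, $g$. From $f\colon a\mapsto c$ and $g\colon b\mapsto c$, create a name $z$ whose value is the unique element of $Z$ over $(\val(a),\val(b))$, and record $\pi\colon z\mapsto a$ and $\pi'\colon z\mapsto b$. From $\pi\colon z\mapsto a$, $\pi'\colon z\mapsto b$, $\pi\colon z'\mapsto a$ and $\pi'\colon z'\mapsto b$, record $z\approx z'$.
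\item For $a,b$ of sort $N$ with $\val(a)=\val(b)$, record $a\approx b$.
\end{enumerate}
Each rule produces true records, since $I$ is cartesian. At a given stage the rules have finitely many instances, and it is decidable which of them apply: one has only to look up records or, in (R7), to compare two natural numbers. Performing all applicable instances in lexicographic order, appending new names and records to the lists, therefore defines a function from stages to stages.

Start from the stage with no records and a single name $x$, of sort $P$ and value $p$. Iterating the function gives a sequence of stages, each extending the last. Let $T_X\subseteq N$ be the set of names of sort $X$ occurring at some stage. Any finitely many names and records of the sequence occur together at one stage, so the union of the stages is closed under the rules.

By (R1), $\approx$ is an equivalence relation on $T_X$; put $\Gamma X=T_X/{\approx}$. By (R2) and (R3), the records for $f$ form the graph of a function $\Gamma f$. By (R4)--(R6), $\Gamma$ satisfies the conditions of $\mathsf S$ and $\Gamma1$ is terminal. As all records are true, $\eps[a]=\val(a)$ is well defined and natural. By (R7), $\eps_N$ is injective. So we have an $\mathsf S$-probe.

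Suppose $\Gamma e$ is surjective. Then there exist $k$ and $a$ such that $e\colon a\mapsto x$ is a record of the $k$th stage. This is a decidable property of $(k,a)\in N\times N\cong N$, so there is a unique least such pair. For this pair, $\val(a)$ is a uniquely described element of $A$, hence a global element, and $e(\val(a))=p$.
\end{proof}

\begin{theorem}[Splitting criterion]\label{thm:splitting}
A map $e\colon A\to P$ in a small topos $\cC$ has a section if and only if $\Gamma e$ is a cover for every probe of $\cC$. Hence $P$ is projective if and only if every probe preserves the covers of $P$.
\end{theorem}

\begin{proof}
Every functor preserves split epimorphisms. For the converse, take $\mathsf S$ as in Proposition~\ref{prop:compact}. Apply Proposition~\ref{prop:hull} to the logical functor $P^*\colon\cC\to\cC/P$ and the generic element $p\colon1\to P^*P$. By the choice of $\mathsf S$, the resulting $\Gamma e$ is a cover, so $p$ lifts to a global element of $P^*A$. Such a lift is precisely a section of $e$.
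\end{proof}

\begin{caveat}
It is essential that probes may take values in any topos. If $P\in\cF$ is non-zero but has empty interpretation in $\Set$, then every $\Set$-valued probe inverts $0\to P$, although this map has no section. An example is the object $D$ of \S\ref{sec:limits}.
\end{caveat}

\section{Harrop objects}\label{sec:harrop}

\subsection{Definition and examples}

\begin{definition}\label{def:harrop}
The \emph{Harrop families} form the least class of maps in $\cF$ such that:
\begin{enumerate}[(H1)]
\item $0\to1$, $N\to1$ and $\Omega\to1$ are Harrop;
\item pullbacks of Harrop families are Harrop, as are retracts in $\cF/X$ of Harrop families over $X$;
\item if $Z\to Y$ and $Y\to X$ are Harrop, so is their composite, the dependent sum $\sum_{y\in Y_x}Z_y$ over $X$;
\item if $Z\to K$ is Harrop and $K\to X$ is \emph{arbitrary}, then $\prod_{k\in K_x}Z_k$ is Harrop over $X$;
\item if $A\to X$ is Harrop and $B\to A$ is \emph{arbitrary}, then $\mathsf W_{a\in A_x}B_a$ is Harrop over $X$.
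\end{enumerate}
An object $P$ is \emph{Harrop} if $P\to1$ is, and a formula is \emph{Harrop} if the inclusion of the subobject it defines is.
\end{definition}

As in Harrop's class of formulas \cite{Har60}, only the strictly positive positions are constrained.

\begin{examples}\label{ex:harrop}
The following all hold for families as well as for objects.
\begin{enumerate}
\item The objects $1$ and $2$ are retracts of $N$, so are Harrop. If $Y$ and $Z$ are Harrop and $K$ is arbitrary, then $Y\times Z$ and $Y^K$ are Harrop, and so is
\[ Y+Z\;\cong\;\textstyle\sum_{i\in2}Y^{[i=0]}\times Z^{[i=1]}. \]
In particular $N^K$ and $\Omega^K$ are Harrop for every $K$.

\item An injective object $Y$ is a retract of $\Omega^Y$, so is Harrop.

\item Every negation $\neg\chi=0^{\chi}$ is Harrop, and hence so is every $\neg\neg$-stable formula. If $\delta$ is provably decidable then $\exists n\,\delta(n)$ is Harrop, being isomorphic to the sum over $n\in N$ of the decidable formula ``$n$ is least with $\delta(n)$''. Harrop formulas are closed under conjunction, universal quantification, and implication from an arbitrary premise.

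\item Consider extensional Martin-L\"of type theory with $0$, $1$, $N$, $+$, $\Sigma$, $\Pi$, $\mathsf W$ and identity types, and no universes. Each of its types is interpreted in $\cF$ by a Harrop family. Indeed, the type formers preserve $\neg\neg$-stability of equality (for $\mathsf W$, by induction on trees), so the identity types are Harrop by (3).
\end{enumerate}
\end{examples}

\subsection{Extension operators}

\begin{definition}
Let $u$ be a subterminal object in a topos $\cG$. An \emph{extension operator} on a family $(Y_x)_{x\in X}$ is a section over $X$ of the canonical map $Y_x\to(Y_x)^u$. Thus it assigns to each $s\in(Y_x)^u$ an element $\ext(s)\in Y_x$ which equals $s$ if $u$ holds.
\end{definition}

We consider two conditions on $u$:
\begin{enumerate}[(U1)]
\item the map $N\to N^u$ is invertible;
\item every relation in $\cG$ which is well-founded in $\cG/u$ is well-founded.
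\end{enumerate}

\begin{proposition}\label{prop:extension}
If $u$ satisfies \textup{(U1)} and \textup{(U2)}, then the interpretation in $\cG$ of every Harrop family has an extension operator. For families generated without \textup{(H5)}, condition \textup{(U1)} suffices.
\end{proposition}

\begin{proof}
Interpretation preserves all the constructions in Definition~\ref{def:harrop}. So it is enough to check that the families in $\cG$ with an extension operator are closed under them. We suppress the parameter $x\in X$.

(H1) For $N$, use (U1). If $\neg u$ held, then $0$ and $1$ would have the same image in $N^u$; so (U1) gives $0^u=\neg u=0$, which deals with $0$. For $\Omega$, put $\ext(s)=(\exists t\in u.\ s(t))$.

(H2) Extension operators pull back. If $i\colon Y\to Y'$ has retraction $r$, put $\ext(s)=r(\ext(i\circ s))$.

(H3) Given $(s,s')\in(\sum_yZ_y)^u$, let $y=\ext(s)$. If $u$ holds then $y=s$, so $s'$ is an element of $(Z_y)^u$. Take $(y,\ext(s'))$.

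(H4) Given $s\in(\prod_kZ_k)^u$, put $\ext(s)(k)=\ext(\lambda t\in u.\ s(t)(k))$.

(H5) Write $W=\mathsf W_{a\in A}B_a$. For $s\in W^u$, taking the label at the root gives an element of $A^u$; let $a(s)\in A$ be its extension. If $u$ holds, then $s=\sup(a(s),h)$ for a unique $h\colon B_{a(s)}\to W$. So each $b\in B_{a(s)}$ determines an element $s_b\in W^u$, equal to $h(b)$ if $u$ holds.

On the total space of the family $W^u$, put $s'\prec s$ if $s'=s_b$ for some $b\in B_{a(s)}$. In $\cG/u$ this is the immediate-subtree relation on $W$, which is well-founded. By (U2), $\prec$ is well-founded, and we may define recursively
\[ \ext(s)=\sup\bigl(a(s),\ \lambda b.\,\ext(s_b)\bigr). \]
In $\cG/u$ the identity of $W$ satisfies this recursion, so there $\ext$ is the identity.
\end{proof}

\subsection{Gluing along a probe}

\begin{proposition}\label{prop:probe-gluing}
For any probe $(\cE,I,\Gamma,\eps)$ of a small topos $\cC$, the subterminal $u$ of $\Gl(\Gamma)$ satisfies \textup{(U1)} and \textup{(U2)}.
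\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unit}, the map $N\to N^u$ is $(\id,\nu)$, which is invertible by Lemma~\ref{lem:numerals}.

For (U2), let $R\subseteq X\times X$ be a relation whose open part $R_0$ is well-founded in $\cC$. Then $IR_0$ is well-founded in $\cE$. By naturality, $\eps\rho\colon X_1\to IX_0$ carries $R_1$ into $IR_0$. So $R_1$ is well-founded too.

Let $S\subseteq X$ be inductive. Taking open parts is logical, so $S_0$ is inductive and $S_0=X_0$. Define $T\subseteq X$ by
\[ T_0=X_0,\qquad T_1=\{x\in X_1\mid\forall y\,(R_1(y,x)\Imp y\in S_1)\}. \]
Then $R\cap(X\times T)\subseteq S\times X$, since this holds in each component. As $S$ is inductive, it follows that $T\subseteq S$. Thus $T_1\subseteq S_1$, which says that $S_1$ is inductive for $R_1$. Hence $S_1=X_1$ and $S=X$.
\end{proof}

\section{Projectivity results and their limits}\label{sec:results}

\subsection{Projectivity theorems}

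\begin{theorem}\label{thm:main}
Every Harrop object of the free topos is projective. In particular, the following are projective: $N^X$ for every object $X$; every type generated from $1$, $N$ and $\Omega$ by products, sums, function types and power types; and every closed type of Martin-L\"of type theory without universes.
\end{theorem}

\begin{proof}
Let $P$ be Harrop and $e\colon A\coverto P$ a cover. Take any probe $(\cE,I,\Gamma,\eps)$ of $\cF$. Interpreting $e$ in $\Gl(\Gamma)$ gives a commutative square in $\cE$:
\[
\begin{tikzcd}
\hat A_1 \ar[r,"\rho_A"] \ar[d,two heads,"\hat e_1"'] & \Gamma A \ar[d,"\Gamma e"] \\
\hat P_1 \ar[r,two heads,"\rho_P"] & \Gamma P.
\end{tikzcd}
\]
The map $\hat e_1$ is a cover, since interpretation and taking closed parts both preserve covers. By Propositions~\ref{prop:extension} and~\ref{prop:probe-gluing}, $\hat P\to\hat P^u$ has a section, so by Lemma~\ref{lem:unit} so does $\rho_P$. Therefore $\Gamma e$ is a cover. As the probe was arbitrary, $e$ splits by Theorem~\ref{thm:splitting}.

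The objects listed are Harrop by Examples~\ref{ex:harrop}.
\end{proof}

\begin{corollary}\label{cor:rule}
The rule of choice is admissible for $\IHOL$ at all types $A$, $B$, and with free variables of any types as parameters.

More generally, let $\psi(x)$ be a Harrop formula and $\varphi(x,y)$ any formula. If $\IHOL$ proves
\[ \forall x{:}A\ \bigl(\psi(x)\Imp\exists y{:}B\ \varphi(x,y)\bigr), \]
then there is a definable function $f\colon\{x{:}A\mid\psi(x)\}\to B$ for which $\IHOL$ proves $\forall x{:}A\ (\psi(x)\Imp\varphi(x,f(x)))$.
\end{corollary}

\begin{proof}
The hypothesis says that $\{(x,y)\mid\psi(x)\land\varphi(x,y)\}\to\{x\mid\psi(x)\}$ is a cover in $\cF$. Its codomain is Harrop, so it has a section, and maps in $\cF$ are provably functional relations. For the first statement, take $\psi=\top$, absorb the parameters into $A$, and curry.
\end{proof}

If W-types are left out, the Harrop objects have an intrinsic description by a single sentence of $\IHOL$. Let
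\[ J=\{v\in\Omega\mid N\to N^v\text{ is bijective}\}. \]

\begin{proposition}\label{prop:intrinsic}
An object $P\in\cF$ is generated by \textup{(H1)--(H4)} if and only if $\IHOL$ proves that $P\to P^v$ is surjective for all $v\in J$.
\end{proposition}

\begin{proof}
For the forward direction, apply Proposition~\ref{prop:extension} to the generic element of $J$ in $\cF/J$.

For the converse, note that $N\to N^v$ is injective just if $\neg\neg v$, since $N$ has decidable equality. So the formula $v\in J$ is isomorphic, as a family over $\Omega$, to
\[ \textstyle \neg\neg v\times\prod_{s\in N^v}\sum_{n\in N}\prod_{t\in v}[s(t)=n], \]
which is generated by (H1)--(H4). So is the partial map classifier $\sum_{v\in\Omega}P^v$, since it is injective. Hence so is its subobject $L=\sum_{v\in J}P^v$, and $L$ is projective.

By hypothesis, the triples $(v,s,x)$ with $(v,s)\in L$ and $x\in P$ extending $s$ form a cover of $L$. A section gives $r\colon L\to P$ with $r(\top,x)=x$. So $P$ is a retract of $L$.
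\end{proof}

\begin{corollary}
Every object of the smallest subtopos of $\cF$ containing $N$ is projective in $\cF$.
\end{corollary}

\begin{proof}
We check that $J$ is the set of dense truth values of a Lawvere--Tierney topology. Clearly $\top\in J$. Suppose that $v\in J$, and that $v$ implies $w\in J$; we must show $w\in J$. Certainly $\neg\neg w$. Given $s\in N^w$, its unique extension under the assumption $v$ is an element of $N^v$, which extends to some $n\in N$. If $w$ holds, then $v\Imp s=n$, and so $s=n$ because $\neg\neg v$.

The sheaves for this topology are the objects $P$ with $P\to P^v$ bijective for all $v\in J$. They include $N$, and are projective by Proposition~\ref{prop:intrinsic} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Limits of the theorem}\label{sec:limits}

One might hope that the projectives cover every object, or that they share the closure properties of the Harrop objects, or that a longer list of generators would yield all of them. Each of these fails.

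\begin{theorem}\label{thm:enough}
The object $R$ of Dedekind reals in $\cF$ is not covered by any projective. So $\cF$ does not have enough projectives.
\end{theorem}

\begin{proof}
Suppose $c\colon P\coverto R$ with $P$ projective. Provably, every real has arbitrarily close rational approximations. So for each external $n\geq1$ there is a map $f_n$ from $P$ to the rationals with $|c-f_n|<1/n$.

Interpret in sheaves on the real line, where $R$ is the sheaf of continuous real functions and the rationals are the locally constant rational functions \cite[VI.8]{MM92}. The identity function lifts along $c$ over some non-empty open interval $U$. Applying $f_n$ to the lift gives a constant within $1/n$ of every point of $U$. This is absurd for large $n$.
\end{proof}

The next two theorems need a source of projectives that are not Harrop. The following is the familiar categorical form of Kleene's slash criterion \cite{Kle62,LS86}.

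\begin{lemma}\label{lem:slash}
Let $Q\in\cF$, and let $\cG_Q$ be the Freyd cover of $\cF/Q$. If the generic element of $Q$ is the open part of a global element of $\hat Q$ in $\cG_Q$, then $Q$ is projective.
\end{lemma}

\begin{proof}
Given $e\colon A\coverto Q$, the global element lifts along $\hat e$, since $1$ is projective in $\cG_Q$. The open part of the lift is a section of $e$.
\end{proof}

Note that a subobject $S\subseteq X_0$ always extends to a subobject of $X$, with empty closed part. So in applying the lemma, elements of power types can always be extended.

Let $D\subseteq N$ be the primitive recursive set of codes of proofs of a contradiction in $\IHOL$, viewed as a complemented subobject in $\cF$. Let $\sigma$ be the sentence $\exists n\,(n\in D)$. It is false in $\Set$, but $\cF/D$ is non-degenerate by G\"odel's second incompleteness theorem. In any glued topos, primitive recursive functions, and hence $D$ and $\sigma$, are computed componentwise.

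\begin{lemma}\label{lem:test}
There is a topos $\cB$ with a global element $d$ of $D$ and a truth value $w\neq\top$, such that any two maps $1\to2$ agreeing over $w$ are equal.
\end{lemma}

\begin{proof}
Glue along the identity functor of $\cF/D$, and take $w=u$. Here $D$ is $(D,D,\id)$, so the generic element gives $d$. Likewise $2$ is $(2,2,\id)$, so a map $1\to2$ is determined by its open part. Finally $w\neq\top$, since $\cF/D$ is non-degenerate.
\end{proof}

\begin{theorem}\label{thm:products}
The object $Q=\{(q,r)\in\Omega^2\mid\sigma\Imp q\lor r\}$ is projective in $\cF$, but $N\times Q$ is not.
\end{theorem}

\begin{proof}
Extend the generic pair $(q,r)$ to a pair of truth values in $\cG_Q$. The inequality $\sigma\leq q\lor r$ holds on open parts by the definition of $Q$. It holds on closed parts because $\sigma$ is false in $\Set$. So $Q$ is projective by Lemma~\ref{lem:slash}.

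Since $D$ is complemented, $N\times Q$ is the union of the two subobjects defined by $n\in D\Imp q$ and by $n\in D\Imp r$. If $N\times Q$ were projective, there would be a map $f\colon N\times Q\to2$ such that, for $n\in D$, $f(n,q,r)=0$ implies $q$ and $f(n,q,r)=1$ implies $r$.

In $\cB$, the elements $(w,\top)$ and $(\top,w)$ of $Q$ agree over $w$, so $f(d,w,\top)=f(d,\top,w)$. If this common value is $0$, the left side shows that $w$ holds. If it is $1$, the right side does. So $w=\top$, a contradiction.
\end{proof}

In particular $Q$ is not Harrop. In the next theorem, objects of $\cF$ are presented by their defining formulas.

\begin{theorem}\label{thm:complexity}
The set of projective objects of $\cF$ is $\Pi^0_2$-complete. Hence it is not generated by any recursively enumerable system of generators and finitary closure rules.
\end{theorem}

\begin{proof}
That a formula defines a cover, or a section of a given cover, is a matter of provability. So projectivity is $\Pi^0_2$.

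For a Turing machine $i$, let $\tau_i(n)$ be the formula ``$i$ halts on input $n$, or $\sigma$'', and put
\[ Q_i=\{S\in\Omega^N\mid\forall n\,(n\in S\lor\tau_i(n))\}. \]
We show that $Q_i$ is projective just if $i$ halts on all inputs, which is a $\Pi^0_2$-complete condition.

Suppose $i$ always halts. Extend the generic $S$ to a subobject of $N$ in $\cG_{Q_i}$, and consider $\{n\mid n\in S\lor\tau_i(n)\}\subseteq N$. Its open part is everything, by the definition of $Q_i$. Its closed part is everything, since $\tau_i(\bar n)$ is provable for each numeral $\bar n$. So Lemma~\ref{lem:slash} applies.

Suppose instead that $i$ diverges on $n$, and that $Q_i$ is projective. Then there is $f\colon Q_i\to2$ such that $f(S)=0$ implies $\bar n\in S$, and $f(S)=1$ implies $\tau_i(\bar n)$. The full subset $N$ is a global element of $Q_i$, and by the disjunction property \cite{LS80}, $f(N)$ is provably $0$ or provably $1$. It must be $0$, since $\tau_i(\bar n)$ is false in $\Set$.

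In $\cB$ the sentence $\sigma$ holds, so $S=\{m\in N\mid w\}$ belongs to $Q_i$. It agrees with $N$ over $w$, so $f(S)=0$. Hence $\bar n\in S$, that is $w=\top$, a contradiction.
\end{proof}

Finally, the rule of choice cannot be promoted to a valid axiom on any domain beyond the obvious ones. Recall that $P$ is \emph{internally projective} if $(-)^P$ preserves covers.

\begin{theorem}\label{thm:axiom}
An object $P\in\cF$ has internally projective interpretation in every topos if and only if it is a finite coproduct of copies of $1$.
\end{theorem}

\begin{proof}
Finite coproducts of $1$ are always internally projective. For the converse, note that $\hat P$ is then projective in every Freyd cover, since $1$ is projective there.

First take the Freyd cover of $\cF$. The map $\rho_P\colon\hat P_1\to\cF(1,P)$ is surjective, since each global element of $P$ has an interpretation. For any function $g\colon\cF(1,P)\to\{0,1\}$, the object $(P\times2,\hat P_1,\langle\rho_P,g\rho_P\rangle)$ covers $\hat P$. A section gives a map $f\colon P\to2$ in $\cF$ with $fp=g(p)$ for all $p\colon1\to P$. As $\cF$ is countable, $\cF(1,P)$ must be finite. Its members are separated by maps to $2$, so are pairwise disjoint. Their union $E\subseteq P$ is therefore a finite coproduct of copies of $1$.

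Next take the Freyd cover of the topos $\cC$ of objects of $\cF$ equipped with an involution. The interpretation of $P$ in $\cC$ is $P$ with the trivial involution, and all its global elements factor through $E$. Let $A=P+_EP$, with the involution exchanging the two copies, and let $\nabla\colon A\to P$ be the codiagonal. Since $\nabla$ is invertible over $E$, the map $\rho_P$ lifts to some $\rho'\colon\hat P_1\to\cC(1,A)$. Then $(A,\hat P_1,\rho')$ covers $\hat P$. A section gives an equivariant section of $\nabla$, which must factor through the object of fixed points of $A$. That object is $E$, so $P=E$.
\end{proof}

\subsection{Comparison with the ranked proof}

Two ideas are taken from Makkai's proof as presented in \cite{FLS26}: to glue over a base other than $\Set$, and to turn existence into choice by taking a least code. The new ingredients are the rule (R7), which makes the term model record the numerical behaviour of a parameter, and the use of compactness after gluing. The latter removes the need for ranked toposes, internal free models and universes. For $P=N$, Section~\ref{sec:harrop} is not needed either, since $\rho_N=\nu$. So Section~\ref{sec:probes} and the square in Theorem~\ref{thm:main} already give a short proof of Makkai's theorem.

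The ranked method does provide something that ours does not. Its witnesses stay within a fixed rank, so the construction can be iterated, and \cite{FLS26} thereby obtains a rule of dependent choice on an arbitrary object. Our fragment $\mathsf S$ may grow at each step. Theorem~\ref{thm:main} gives dependent choice on Harrop objects, uniformly in the starting point, by iterating a choice function. We have not proved dependent choice on arbitrary objects in the presence of Harrop parameters.

\subsection{History and related work}

The rule of countable choice for second-order arithmetic is due to Troelstra \cite[4.5.12]{Tro73}; see \cite[\S4.4]{FLS26} for its later history. Projectivity of $1$ by gluing is Freyd's argument \cite{LS80}. Lambek and Scott treated parameters of power type and negated hypotheses by the same method, in their work on the uniformity and independence of premisses rules \cite{LS81,LS83,LS86}. The use of the cases $\Omega$ and $0$ in Proposition~\ref{prop:extension} descends from there, and ultimately from \cite{Har60,Kle62}.

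Frittaion, Nemoto and Rathjen \cite{FNR23} prove the rule of choice with both $A$ and $B$ finite types for a range of set theories, including CZF and IZF, extending the classical result for $\mathrm{HA}^\omega$. Corollary~\ref{cor:rule} allows arbitrary $B$ and more general $A$, but it concerns $\IHOL$, and we make no claim about those set theories. Derived rules of continuity, with parameters in Baire space or in metric spaces, were studied by Beeson \cite{Bee77} and Hayashi \cite{Hay80}. We have not determined which instances of Corollary~\ref{cor:rule} with $A=N^N$ could be extracted from their work.

Extension operators are a form of flabbiness, relative to one truth value. For flabby and injective objects and their closure properties, see Blechschmidt \cite{Ble18} and Escard\'o \cite{Esc21}. Reasoning inside a glued topos by means of its distinguished subterminal is the method of synthetic Tait computability \cite{SH21}. The construction by stages in Proposition~\ref{prop:hull} is a version of the chase of database theory \cite{MMS79}, run internally and guided by a given model.

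\end{document}
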